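\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Baire}{\omega^{\omega}}
\newcommand{\Cantor}{2^{\omega}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\res}{\mathord{\upharpoonright}}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}

\begin{document}

\title{Making all compactly analytic sets analytic\\ requires an inaccessible cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the statement ``every compactly analytic set of reals is analytic'' is equiconsistent with an inaccessible cardinal, and that it does not follow from the corresponding statement for Borel sets. This answers Problems 1.2 and 1.3 on Arnold Miller's problem list \cite{Mi}.
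\end{abstract}

A subset $A$ of the Baire space $\Baire$ is \emph{compactly analytic} if $A \cap K$ is analytic for every compact $K \subseteq \Baire$. The \emph{compactly Borel} sets are defined in the same way. Since each finite Borel measure on $\Baire$ concentrates on a $\sigma$-compact set, all of these sets are universally measurable. They need not be analytic: under the Continuum Hypothesis there is an uncountable set meeting each compact set in a countable set. Fremlin asked whether it is consistent that every compactly analytic set is analytic (see \cite{Be}).

By a \emph{real} we mean a point of $\Baire$. We say that $\omega_1$ is \emph{inaccessible to reals} if $\omega_1^{\bL[a]} < \omega_1$ for every real $a$. In this case $\omega_1$ is an inaccessible cardinal in each model $\bL[a]$. Our general references are \cite{Ke} for descriptive set theory and \cite{Je} for forcing and constructibility. Our main result is the following; Theorems \ref{lowerthrm} and \ref{mainthrm} are its two halves, in sharper form.

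\begin{thrm}\label{specthrm}
If every compactly analytic subset of $\Baire$ is analytic, then $\omega_1$ is inaccessible to reals. The theory $\ZFC$ $+$ ``every compactly analytic subset of $\Baire$ is analytic'' is equiconsistent with $\ZFC$ $+$ ``there is an inaccessible cardinal''.
\end{thrm}

If all compactly analytic sets are analytic then, by Souslin's theorem, all compactly Borel sets are Borel. The converse fails.

\begin{thrm}\label{septhrm}
If $\bV = \bL$, then there is a c.c.c.\ forcing extension in which every compactly Borel set is Borel and some compactly analytic set is not analytic.
\end{thrm}

Kunen and Miller \cite{KM} showed that the Borel class of a Borel set is detected by compact sets. They also obtained consistency results for the projective classes, using a determinacy hypothesis in the case of the analytic sets. Becker \cite{Be} continued the study of that case. Problem 1.2 of \cite{Mi} asks whether the analytic statement is consistent relative to $\ZFC$ alone, and Problem 1.3, which comes from \cite{KM}, asks whether it follows from the Borel statement. Both are listed without an answer in the 2015 version of \cite{Mi}. The two theorems above answer them negatively.

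The new point is the lower bound, Theorem \ref{lowerthrm}. The forcing arguments in Sections \ref{reflectsec} and \ref{mainsec} belong to the line of work in \cite{KM, Be}, and we claim no priority for the positive consistency statements. We prove them in full in order to obtain the exact equivalence in Theorem \ref{mainthrm}. The closest result to our lower bound that we know of is due to Debs and Saint Raymond \cite{DSR}: $\omega_1$ is inaccessible to reals if and only if every compact covering map between Borel sets is inductively perfect. We do not use their theorem.

\section{Outline of the proof}\label{outlinesec}

Our argument shares a step with the proof by Larson and Shelah \cite{LS} that all universally measurable sets can be $\bDelta^1_2$. That proof has two parts. Reflection to an intermediate stage of an iteration represents a given set by Borel data from that stage. A recursion along the canonical ladder system of $\bL[a]$ then lets one real do the work of $\aleph_1$ many, so that a union of $\aleph_1$ many Borel sets acquires a projective definition.

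We use the first part for the positive results. The lower bound loosely resembles the second part, taken one compact set at a time. A recursion along a ladder system in $\bL[a]$ produces $\aleph_1$ many continuous functions. Over each compact set a single real will bound them all, and this real will be the parameter of an analytic definition there. A diagonal argument will show that no parameter works over the whole space. The particular partial orders and condition trees of \cite{LS} are not needed.

For reals $x$ and $d$, we write $x \leq d$ if $x(n) \leq d(n)$ for all $n$, and $x \leq^* d$ if this holds for all but finitely many $n$. Put
\[ K_d = \{ x : x \leq d\} \qquad\text{and}\qquad K^*_d = \{ x : x \leq^* d \}. \]
Each $K_d$ is compact, each compact set is contained in some $K_d$, and each $K^*_d$ is $\sigma$-compact. A set of reals is \emph{bounded} if it is contained in some $K^*_d$. For a finite sequence $s$, $[s]$ is the set of infinite sequences extending $s$. We write $\sigma(\bSigma^1_1)$ for the $\sigma$-algebra generated by the analytic sets.

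\begin{df}
A set $E \subseteq \Baire \times \Baire$ is
\begin{itemize}
\item \emph{compactly bounded} if $E[K] = \{ w : \exists u \in K\ (u,w) \in E\}$ is bounded for each compact $K \subseteq \Baire$;
\item \emph{large} if it meets the graph of every $\sigma(\bSigma^1_1)$-measurable function from $\Baire$ to $\Baire$.
\end{itemize}
\end{df}

The following proposition contains the diagonal argument.

\begin{prop}\label{diagprop}
Suppose that there is a large, compactly bounded $\bSigma^1_2$ set $E \subseteq \Baire \times \Baire$. Then there is a $\bDelta^1_2$ subset of $\Baire$ which is compactly analytic and not analytic.
\end{prop}

\begin{proof}
Let $Z = \Baire \times \Cantor$ and $X = Z \times \Cantor$. As $X$ is homeomorphic to a closed subset of $\Baire$, it is enough to find such a subset of $X$. Fix the following objects.
\begin{itemize}
\item A coanalytic set $D \subseteq \Baire \times \Baire \times \Cantor$ such that $(u,w) \in E$ if and only if $(u,w,y) \in D$ for some $y$. (We may take $y$ from $\Cantor$ because $\Baire$ is homeomorphic to a $G_\delta$ subset of $\Cantor$.)
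\item A closed set $F \subseteq \Cantor \times X \times \Baire$ whose sections $F_p$ $(p \in \Cantor)$ include all closed subsets of $X \times \Baire$.
\item A continuous surjection $w \mapsto (e_w, r_w)$ from $\Baire$ onto the space of pairs $(e,r)$ such that $e \colon \Cantor \to \Cantor$ is a continuous injection and $r \colon \Cantor \to \Baire$ is continuous.
\end{itemize}
The space in the last item carries the topology of uniform convergence. It is Polish, since $e$ is injective exactly when it sends disjoint basic clopen sets to disjoint sets, which is a $G_\delta$ condition. The maps $(w,y) \mapsto e_w(y)$ and $(w,y) \mapsto r_w(y)$ are continuous.

For $z = (u,p) \in Z$, let
\[ R_z = \{ w \in \Baire : \forall y \in \Cantor\ \ ((z, e_w(y)), r_w(y)) \in F_p \}. \]
The set $\{(z,w) : w \in R_z\}$ is closed. When $R_z$ is nonempty, let $\ell(z)$ be its lexicographically least element. For $s \in \omega^{<\omega}$, $\ell(z)$ is defined and extends $s$ if and only if
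\begin{equation}\label{lefteq}
R_z \cap [s] \neq \emptyset, \text{ and } R_z \cap [t] = \emptyset \text{ for all } t <_{\mathrm{lex}} s \text{ of length } |s|.
\end{equation}
It follows that $\ell$ is $\sigma(\bSigma^1_1)$-measurable.

Let $B$ be the set of $(z,v) \in X$, with $z = (u,p)$, such that $R_z \neq \emptyset$ and
\[ v = e_{\ell(z)}(y) \text{ for some $y$ with } (u, \ell(z), y) \in D. \]
Let $A = X \setminus B$. The graph of $\ell$ is coanalytic, so $B$ is $\bSigma^1_2$. The domain of $\ell$ is analytic, and $\ell(z)$ and $y$ are unique when they exist. Quantifying over them universally therefore shows that $B$ is $\bPi^1_2$ as well. So $A$ is $\bDelta^1_2$.

To see that $A$ is compactly analytic, fix a compact $K \subseteq X$, and a real $d$ with $K \subseteq K_d \times \Cantor \times \Cantor$. Since $E$ is compactly bounded, there are compact sets $J_k \subseteq \Baire$ $(k \in \omega)$ covering $E[K_d]$. By compactness, the set
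\[ \{ z \in Z : R_z \cap J_k \cap [s] \neq \emptyset \} \]
is closed for all $k$ and $s$. In particular $Z_k = \{ z : R_z \cap J_k \neq \emptyset\}$ is closed. For $z \in Z_k$, let $\ell_k(z)$ be the lexicographically least element of $R_z \cap J_k$. Using (\ref{lefteq}) with $R_z \cap J_k$ in place of $R_z$, we see that $\ell_k$ is a Borel function. Let $B_k$ be the set of $(z,v)$, with $z = (u,p) \in Z_k$, such that
\begin{enumerate}
\item no element of $R_z$ lexicographically precedes $\ell_k(z)$;
\item $v$ is in the range of $e_{\ell_k(z)}$;
\item for all $y \in \Cantor$, if $e_{\ell_k(z)}(y) = v$ then $(u, \ell_k(z), y) \in D$.
\end{enumerate}
Conditions (1) and (3) are coanalytic. Condition (2) is Borel, because the set of pairs $(w,v)$ with $v$ in the range of $e_w$ is closed, by the compactness of $\Cantor$. So $B_k$ is coanalytic.

Condition (1) says that $\ell_k(z) = \ell(z)$, so $B_k \subseteq B$. Conversely, suppose that $(z,v) \in B \cap K$. Then $\ell(z) \in E[K_d]$, so $\ell(z) \in J_k$ for some $k$. For this $k$ we have $\ell_k(z) = \ell(z)$, and, as $e_{\ell(z)}$ is injective, $(z,v) \in B_k$. Thus $A \cap K = K \setminus \bigcup_{k} B_k$, which is analytic.

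Suppose finally that $A$ is analytic, and fix $p$ such that $A$ is the projection of $F_p$ to $X$. We claim that $R_{(u,p)} \neq \emptyset$ for every real $u$. If this fails for $z = (u,p)$, then $(z,v) \in A$ for every $v \in \Cantor$, by the definition of $B$. The function sending $v$ to the lexicographically least $r$ with $((z,v),r) \in F_p$ is then total and $\sigma(\bSigma^1_1)$-measurable. It is therefore continuous on a comeager set, and hence on a homeomorphic copy of $\Cantor$. This gives an element of $R_z$, which proves the claim.

The function $u \mapsto \ell(u,p)$ is thus total and $\sigma(\bSigma^1_1)$-measurable. Since $E$ is large, there are $u$ and $y$ with $(u, \ell(u,p), y) \in D$. Let $z = (u,p)$ and $v = e_{\ell(z)}(y)$. Then $(z,v) \in B$ by the definition of $B$, while $(z,v) \in A$ because $\ell(z) \in R_z$. This is a contradiction.
\end{proof}

\begin{remark}\label{reducerem}
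Given Proposition \ref{diagprop}, what remains is to prove the following.
\begin{itemize}
\item Each ladder system on $\omega_1$ induces continuous functions $H_\xi$ $(\xi < \omega_1)$ such that $\{(u,w) : \exists \xi\ w \leq H_\xi(u)\}$ is large (Lemma \ref{domlem}).
\item If $\omega_1^{\bL[a]} = \omega_1$, then either such a set is contained in a compactly bounded $\bSigma^1_2$ set (Lemma \ref{codinglem}), or there is a simpler counterexample (Lemma \ref{scalelem}).
\item After a long enough iteration of Hechler forcing, each compactly Borel or compactly analytic set is represented by one Borel function (Lemma \ref{replem}). This function yields an analytic definition of the set, provided in the second case that $\omega_1$ is inaccessible to reals (Lemma \ref{finallem}).
\end{itemize}
\end{remark}

\section{Ladders and trees}\label{laddersec}

Throughout this section we fix a \emph{ladder system} $\bar{C}$. That is, for each countable limit ordinal $\eta$ we fix an increasing sequence $\langle C_\eta(m) : m \in \omega\rangle$ cofinal in $\eta$. For $\xi < \omega_1$ and $m \in \omega$, let $\xi[m]$ be $0$ if $\xi = 0$, the predecessor of $\xi$ if $\xi$ is a successor, and $C_\xi(m)$ if $\xi$ is a limit. If $\zeta < \xi$, then $\zeta \leq \xi[m] < \xi$ for all sufficiently large $m$.

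\begin{df}\label{Hdef}
The functions $H_\xi \colon \Baire \to \Baire$ $(\xi < \omega_1)$ are defined by letting $H_0(u) = u$ and, for $\xi > 0$,
\[ H_\xi(u)(n) = H_{\xi[u(n)]}(u)(n+1). \]
\end{df}

\begin{remark}\label{walkrem}
Given $\xi$, $u$ and $n$, define ordinals $\xi^n_k$ $(k \geq n)$ by
\[ \xi^n_n = \xi, \qquad \xi^n_{k+1} = \xi^n_k[u(k)]. \]
These ordinals decrease until they reach $0$, and $H_\xi(u)(n) = u(k)$ for the least $k \geq n$ with $\xi^n_k = 0$. Since $\xi^n_k$ depends only on $u \res k$, each $H_\xi$ is continuous.
\end{remark}

These functions are a relativized form of the Hardy hierarchy, and the descent in Remark \ref{walkrem} is the one behind the $\alpha$-large sets of \cite{KS}. The comparison of such descents with arbitrary wellfounded trees is a familiar idea from the Ramsey theory of finite sets (see \cite{PR}, for instance). We first recall the proof of a standard fact. For an infinite $N \subseteq \omega$, let $I_N$ be the closed set of strictly increasing functions from $\omega$ to $N$.

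\begin{lem}\label{ramseylem}
If $f \colon \Baire \to \Baire$ is $\sigma(\bSigma^1_1)$-measurable, then $f \res I_N$ is continuous for some infinite $N \subseteq \omega$.
\end{lem}

\begin{proof}
Identify each infinite subset of $\omega$ with its increasing enumeration. By the theorems of Silver and Ellentuck (see Sections 19 and 29 of \cite{Ke}), each $Y \in \sigma(\bSigma^1_1)$ is completely Ramsey. This means that whenever $s \subseteq \omega$ is finite and $N \subseteq \omega$ is an infinite set lying above $s$, there is an infinite $N' \subseteq N$ such that
\[ [s,N'] = \{ s \cup x : x \subseteq N' \text{ is infinite}\} \]
is contained in or disjoint from $Y$.

Let $Y_j$ $(j \in \omega)$ list the sets $\{ u : f(u)(n) = m\}$. Recursively choose infinite sets $N_0 \supseteq N_1 \supseteq \cdots$, with least elements $m_0 < m_1 < \cdots$, so that $[s, N_j]$ is contained in or disjoint from $Y_j$ for every $s \subseteq \{ m_i : i < j\}$. Let $N = \{ m_j : j \in \omega\}$. For $u \in I_N$, whether $u \in Y_j$ is determined by $u \res j$. So each $Y_j \cap I_N$ is clopen in $I_N$.
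\end{proof}

\begin{lem}\label{domlem}
If $f \colon \Baire \to \Baire$ is $\sigma(\bSigma^1_1)$-measurable, then there are $\xi < \omega_1$ and $u \in \Baire$ such that $f(u) \leq H_\xi(u)$.
\end{lem}

\begin{proof}
Let $N$ be as in Lemma \ref{ramseylem}, and let $T$ be the tree of finite strictly increasing sequences from $N$. For each $n$, let $T_n$ be the set of $s \in T$ such that $u \mapsto f(u)(n)$ is not constant on $I_N \cap [s]$. By continuity, $T_n$ is a (possibly empty) tree with no infinite branch. So we can define $\rho_n \colon T \to \omega_1$ by letting $\rho_n(s) = 0$ for $s \notin T_n$, and
\[ \rho_n(s) = \sup \{ \rho_n(t) + 1 : t \text{ is an immediate successor of $s$ in $T$}\} \]
for $s \in T_n$. Fix $\xi < \omega_1$ greater than every value of every $\rho_n$.

We construct $u \in I_N$ recursively. Suppose that $u \res k$ has been chosen. It determines the ordinals $\xi^n_k$ $(n \leq k)$ of Remark \ref{walkrem}. Choose $u(k) \in N$ above the earlier values of $u$, and large enough that for each $n \leq k$,
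\begin{enumerate}
\item\label{rankitem} if $\rho_n(u \res k) < \xi^n_k$, then $\rho_n(u \res k) \leq \xi^n_k[u(k)]$;
\item\label{valueitem} if $u \res k \notin T_n$, then $u(k)$ is at least the constant value of $f(\cdot)(n)$ on $I_N \cap [u \res k]$.
\end{enumerate}

Now fix $n$, and let $k_*$ be the least $k \geq n$ with $u \res k \notin T_n$. We claim that $\rho_n(u \res k) < \xi^n_k$ whenever $n \leq k \leq k_*$. For $k = n$ this holds by the choice of $\xi$. If it holds for some $k < k_*$, then $u \res k \in T_n$, and item (\ref{rankitem}) gives
\[ \rho_n(u \res (k+1)) < \rho_n(u \res k) \leq \xi^n_{k+1}. \]
This proves the claim. In particular, the least $k$ with $\xi^n_k = 0$ is greater than $k_*$. For this $k$, item (\ref{valueitem}) gives
\[ H_\xi(u)(n) = u(k) > u(k_*) \geq f(u)(n). \qedhere \]
\end{proof}

\section{Coding the recursion by reals}\label{codingsec}

In this section we prove the lower bound.

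\begin{thrm}\label{lowerthrm}
If $\omega_1^{\bL[a]} = \omega_1$ for some real $a$, then there is a $\bDelta^1_2$ subset of $\Baire$ which is compactly analytic and not analytic.
\end{thrm}

\begin{df}
A \emph{function code} is a map $c \colon \omega \times \omega^{<\omega} \to \omega$ such that for all $u \in \Baire$ and $n \in \omega$ there is a $k$ with $c(n, u \res k) > 0$. Given a function code $c$, we let $\Phi_c(u)(n) = c(n, u \res k) - 1$ for the least such $k$.
\end{df}

We regard such maps as reals. Being a function code is a $\Pi^1_1$ property, and for function codes $c$ the relation $w \leq \Phi_c(u)$ is given by an arithmetical formula.

\begin{lem}\label{codinglem}
Suppose that $\omega_1^{\bL[a]} = \omega_1$, and that $\Baire \cap \bL[b]$ is bounded for every real $b$. Then the set
\[ E = \{ (u,w) : w \leq \Phi_c(u) \text{ for some function code } c \in \bL[a] \} \]
is $\bSigma^1_2$, large and compactly bounded.
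\end{lem}

\begin{proof}
The set of reals of $\bL[a]$ is $\Sigma^1_2(a)$, so $E$ is too.

Since $\omega_1^{\bL[a]} = \omega_1$, there is a ladder system $\bar{C}$ on $\omega_1$ in $\bL[a]$. Let $H_\xi$ $(\xi < \omega_1)$ be the corresponding functions. Given $\xi$, $n$ and $s \in \omega^{<\omega}$, compute the ordinals $\xi^n_k$ $(n \leq k < |s|)$ from $s$ as in Remark \ref{walkrem}. Let $c_\xi(n,s)$ be $s(k) + 1$ for the least such $k$ with $\xi^n_k = 0$, and $0$ if there is none. Then $c_\xi$ is a function code, $c_\xi \in \bL[a]$ and $\Phi_{c_\xi} = H_\xi$. By Lemma \ref{domlem}, $E$ is large.

Finally, fix a real $d$. For each function code $c$, K\"onig's lemma shows that the function
\[ n \mapsto \max \{ \Phi_c(u)(n) : u \in K_d \} \]
is well defined and computable from $c$ and $d$. When $c \in \bL[a]$, this function therefore belongs to $\bL[a,d]$. Any bound for $\Baire \cap \bL[a,d]$ is then a bound for $E[K_d]$.
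\end{proof}

If the second hypothesis of Lemma \ref{codinglem} fails, we use a definable form of the usual example from the Continuum Hypothesis.

\begin{lem}\label{scalelem}
If $\Baire \cap \bL[b]$ is unbounded for some real $b$, then there is an uncountable coanalytic subset of $\Baire$ which has countable intersection with each compact set.
\end{lem}

\begin{proof}
Countable sets are bounded, so $\omega_1^{\bL[b]} = \omega_1$. Using the canonical wellordering of $\bL[b]$, let $x_\xi$ $(\xi < \omega_1)$ be the least real which differs from each $x_\zeta$ $(\zeta < \xi)$ and is $\leq^*$-above the first $\xi$ reals of $\bL[b]$. This recursion is absolute to the countable levels of $\bL[b]$ which satisfy enough of $\ZFC$, so $W = \{ x_\xi : \xi < \omega_1\}$ is $\Sigma^1_2(b)$. A bound for an uncountable subset of $W$ would bound $\Baire \cap \bL[b]$. Hence $W$ meets each compact set in a countable set.

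By Kond\^o's uniformization theorem there is a coanalytic $W' \subseteq \Baire \times \Baire$ which is the graph of a function with domain $W$. Then $W'$ is uncountable and meets each compact subset of $\Baire \times \Baire$ in a countable set. As $\Baire \times \Baire$ is homeomorphic to $\Baire$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerthrm}]
If $\Baire \cap \bL[b]$ is bounded for every real $b$, apply Lemma \ref{codinglem} and Proposition \ref{diagprop}. Otherwise take the set given by Lemma \ref{scalelem}. It is compactly analytic. It is not analytic, since it is uncountable and contains no copy of $\Cantor$.
\end{proof}

\section{Reflection and representation}\label{reflectsec}

Hechler forcing consists of the pairs $(s,x)$ such that $x$ is a real and $s$ is a finite initial segment of $x$, with $(t,y)$ extending $(s,x)$ when $t$ extends $s$ and $x \leq y$. It is c.c.c., and it adds a real which is $\leq^*$-above each real of the ground model. Let $\bbD_\gamma$ be its finite support iteration of length $\gamma$. A generic filter for $\bbD_\gamma$ is determined by its sequence $g \in (\Baire)^\gamma$ of Hechler reals, and we call this sequence generic as well. We write $\dot{g}$ for its canonical name. For $S \subseteq \gamma$, $g \res S$ is reindexed by the ordertype of $S$.

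By a \emph{model} we mean a transitive set or class satisfying enough of $\ZFC$. The following facts are special cases of the theory of finite support iterations of Souslin c.c.c.\ forcings, due to Judah and Shelah \cite{JS}. The first two rest on the fact that being a maximal antichain of Hechler forcing is a $\Pi^1_1$ property of a countable set of conditions. The third comes from the countable chain condition.

\begin{thrm}\label{jsthrm}
The following hold.
\begin{enumerate}
\item\label{downitem} Suppose that $M \subseteq N$ are models and that $\gamma$ is an ordinal in $M$. Then every sequence which is $\bbD_\gamma^N$-generic over $N$ is $\bbD_\gamma^M$-generic over $M$. Each condition in $\bbD^M_\gamma$ is forced into the induced $M$-generic filter by some condition in $\bbD_\gamma^N$.
\item\label{subitem} If $S \subseteq \kappa$ has ordertype $\gamma$, then $\bbD_\kappa$ forces that $\dot{g} \res S$ is $\bbD_\gamma$-generic over the ground model. Each condition in $\bbD_\gamma$ is forced into the induced filter by some condition in $\bbD_\kappa$.
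\item\label{readitem} For each $\bbD_\kappa$-name $\dot{c}$ for a real there are a countable $S \subseteq \kappa$ and a Borel function $f$ such that $\bbD_\kappa$ forces $\dot{c} = f(\dot{g} \res S)$.
\end{enumerate}
\end{thrm}

In this section and the next, $\kappa$ is a regular cardinal such that $\mu^{\aleph_0} < \kappa$ for all $\mu < \kappa$. For example, $\kappa$ can be $(2^{\aleph_0})^+$. We let $G \subseteq \bbD_\kappa$ be generic over $\bV$, and write $G_\alpha$ for its restriction to $\bbD_\alpha$. We use the following standard properties of the iteration.
\begin{itemize}
\item It is c.c.c., and for $\alpha < \kappa$ there are, up to equivalence, fewer than $\kappa$ many $\bbD_\alpha$-names for reals.
\item If $\alpha \leq \kappa$ has uncountable cofinality, then each real of $\bV[G_\alpha]$ lies in $\bV[G_\beta]$ for some $\beta < \alpha$.
\item For $\alpha < \kappa$, $\bV[G]$ is a generic extension of $\bV[G_\alpha]$ by the partial order $\bbD_\kappa$ of $\bV[G_\alpha]$, which we call the \emph{tail}.
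\end{itemize}

Let $\Gamma$ be either the class of Borel subsets of $\Baire$ or the class of analytic subsets. In the Borel case a \emph{$\Gamma$-code} is a Borel code, in the usual sense. In the analytic case every real is a $\Gamma$-code, by way of a fixed universal $\Sigma^1_1$ set. We write $U_c$ for the set coded by $c$. In both cases the statements ``$c$ is a $\Gamma$-code'' and ``$x \in U_c$'' are absolute between models, and for $\Gamma$-codes $c$ the second is given by a $\Sigma^1_1$ formula.

\begin{df}\label{repdef}
Let $A \subseteq \Baire$, let $0 < \gamma < \omega_1$ and let $f \colon (\Baire)^\gamma \to \Baire$ be Borel.
\begin{itemize}
\item The function $f$ \emph{represents} $A$ if $\bbD_\gamma$ forces that $f(\dot{g})$ is a $\Gamma$-code, and that the ground model reals in $U_{f(\dot{g})}$ are exactly the members of $A$.
\item A sequence $g \in (\Baire)^\gamma$ is \emph{correct} (for $f$ and $A$) if $f(g)$ is a $\Gamma$-code and
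\[ U_{f(g)} \cap K^*_{g(0)} = A \cap K^*_{g(0)}. \]
\end{itemize}
\end{df}

The next proof begins with the reflection step from Section 1 of \cite{LS}, and then presses down.

\begin{lem}\label{replem}
In $\bV[G]$, let $A \subseteq \Baire$ be such that $A \cap K \in \Gamma$ for every compact $K$. Then there are $\gamma$ and $f$ as in Definition \ref{repdef} such that, in $\bV[G]$,
\begin{enumerate}
\item $f$ represents $A$;
\item for each $\alpha < \kappa$ there is a correct sequence which is $\bbD_\gamma$-generic over $\bV[G_\alpha]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\dot{A}$ be a name for $A$ such that every condition forces the hypothesis of the lemma for $\dot{A}$. For each $\beta < \kappa$ and each $\bbD_\beta$-name $\sigma$ for a real (up to equivalence), fix a maximal antichain in $\bbD_\kappa$ of conditions deciding whether $\sigma \in \dot{A}$. For club many $\alpha < \kappa$, all the antichains chosen for $\beta < \alpha$ are contained in $\bbD_\alpha$. Let $\Lambda$ be the set of such $\alpha$ of uncountable cofinality. Then $\Lambda$ is stationary in $\kappa$, and it remains so in $\bV[G]$. For $\alpha \in \Lambda$ and each real $x \in \bV[G_\alpha]$, the trivial condition of the tail decides the statement $x \in \dot{A}$, and it does so in agreement with $A$.

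Fix $\alpha \in \Lambda$ and work in $\bV[G_\alpha]$, with $\dot{g}$ naming the generic sequence for the tail. Since $\Gamma$ is closed under countable unions, there is a name $\dot{c}$ which is forced to be a $\Gamma$-code for $\dot{A} \cap K^*_{\dot{g}(0)}$. By part (\ref{readitem}) of Theorem \ref{jsthrm}, there are a countable $S_\alpha \subseteq \kappa$ and a Borel function $f_\alpha$ such that $\dot{c} = f_\alpha(\dot{g} \res S_\alpha)$ is forced. We may assume that $0 \in S_\alpha$. Let $\gamma_\alpha$ be the ordertype of $S_\alpha$.

Every real of $\bV[G_\alpha]$ is forced to be in $K^*_{\dot{g}(0)}$. So part (\ref{subitem}) of Theorem \ref{jsthrm} gives the following.
\begin{enumerate}
\item[(a)] Over $\bV[G_\alpha]$, $\bbD_{\gamma_\alpha}$ forces that the value of $f_\alpha$ at the generic sequence is a $\Gamma$-code for a set whose intersection with $\bV[G_\alpha]$ is $A \cap \bV[G_\alpha]$.
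\item[(b)] In $\bV[G]$ there is a sequence which is $\bbD_{\gamma_\alpha}$-generic over $\bV[G_\alpha]$ and correct for $f_\alpha$ and $A$, namely the restriction of the tail sequence to $S_\alpha$.
\end{enumerate}

Now work in $\bV[G]$. For $\alpha \in \Lambda$ the pair $(\gamma_\alpha, f_\alpha)$ is coded by a real of $\bV[G_\alpha]$, and this real lies in $\bV[G_\beta]$ for some $\beta < \alpha$. Each $\bV[G_\beta]$ has fewer than $\kappa$ many reals. By the pressing down lemma there is a pair $(\gamma, f)$ which is equal to $(\gamma_\alpha, f_\alpha)$ for all $\alpha$ in an unbounded set $\Lambda' \subseteq \Lambda$.

Each real of $\bV[G]$ is in $\bV[G_\alpha]$ for some $\alpha \in \Lambda'$. By part (\ref{downitem}) of Theorem \ref{jsthrm}, a sequence generic over $\bV[G]$ is generic over each of these models. So (a) gives the first conclusion. The second follows from (b) and the same part of Theorem \ref{jsthrm}.
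\end{proof}

\section{Borel sets and analytic sets}\label{mainsec}

We can now say exactly what happens in $\bV[G]$.

\begin{thrm}\label{mainthrm}
Let $\kappa$ be a regular cardinal with $\mu^{\aleph_0} < \kappa$ for all $\mu < \kappa$. Then $\bbD_\kappa$ forces that every compactly Borel set is Borel. Moreover, the following are equivalent.
\begin{enumerate}
\item $\omega_1$ is inaccessible to reals.
\item $\bbD_\kappa$ forces that every compactly analytic set is analytic.
\item Every compactly analytic set is analytic in some forcing extension which preserves $\omega_1$.
\end{enumerate}
\end{thrm}

The remaining step is to find an analytic set of correct sequences whose first coordinates form a dominating family. As in Solovay's work \cite{So}, we use the sequences generic over a small model.

\begin{lem}\label{finallem}
In $\bV[G]$, let $A \subseteq \Baire$, and suppose that either
\begin{itemize}
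\item $A$ is compactly Borel, or
\item $A$ is compactly analytic and $\omega_1$ is inaccessible to reals.
\end{itemize}
Then $A$ is analytic.
\end{lem}

\begin{proof}
Let $\Gamma$ be the class of Borel sets in the first case and the class of analytic sets in the second. Let $\gamma$ and $f$ be given by Lemma \ref{replem}. Let $b$ be a real coding both, and fix $\alpha < \kappa$ with $b \in \bV[G_\alpha]$. In the first case let $M$ be a model containing $b$ which belongs to $\bV[G_\alpha]$ and is countable there. In the second let $M = \bL[b]$. In either case $\bbD_\gamma^M$ and its power set in $M$ are countable in $\bV[G]$.

For $g, g' \in (\Baire)^\gamma$, let $\varphi(g,g')$ be the statement that $f(g)$ and $f(g')$ are $\Gamma$-codes and
\[ U_{f(g)} \cap K^*_{g(0)} = U_{f(g')} \cap K^*_{g(0)}. \]
This statement is $\Pi^1_1(b)$ in the first case and $\Pi^1_2(b)$ in the second. By Mostowski's or Shoenfield's theorem, respectively, it is absolute between a generic extension of $M$ and any larger model. This is the only reason for choosing $M$ differently in the two cases.

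Choose a correct $g_0$ which is generic over $\bV[G_\alpha]$, an ordinal $\beta \in (\alpha,\kappa)$ with $g_0 \in \bV[G_\beta]$, and a correct $g_1$ which is generic over $\bV[G_\beta]$. Since $g_0(0) \leq^* g_1(0)$, $\varphi(g_0, g_1)$ holds. By part (\ref{downitem}) of Theorem \ref{jsthrm}, $g_0$ is generic over $M$ and $g_1$ is generic over $M[g_0]$. So $M[g_0]$ satisfies the statement
\[ \psi(g_0): \quad \text{some condition in $\bbD_\gamma$ forces $\varphi(g_0, \dot{g})$}. \]
Fix $q \in \bbD^M_\gamma$ which forces, over $M$, that $\psi$ holds of the generic sequence.

In $\bV[G]$, let $P$ be the set of sequences arising from $M$-generic filters on $\bbD_\gamma^M$ which contain $q$. These filters form a Borel set of subsets of a countable set, and the sequence depends continuously on the filter. So $P$ is analytic.

We claim that each $g \in P$ is correct. Since $M[g]$ satisfies $\psi(g)$, there is a $q' \in \bbD_\gamma^{M[g]}$ forcing $\varphi(g, \dot{g})$ over $M[g]$. By part (\ref{downitem}) of Theorem \ref{jsthrm}, we can force with $\bbD_\gamma$ over $\bV[G]$ to obtain a sequence $g'$ which is also generic over $M[g]$, with $q'$ in the induced filter. Then $\varphi(g,g')$ holds in $M[g][g']$, and hence in $\bV[G][g']$. In particular $f(g)$ is a $\Gamma$-code. Since $f$ represents $A$, for each real $x \in \bV[G]$ with $x \leq^* g(0)$ we have
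\[ x \in U_{f(g)} \iff x \in U_{f(g')} \iff x \in A. \]
This proves the claim.

We claim next that for each real $x \in \bV[G]$ there is a $g \in P$ with $x \leq^* g(0)$. This is a $\Sigma^1_1$ statement about $x$ and an enumeration of $\bbD_\gamma^M$ and its dense subsets in $M$. It becomes true after forcing with $\bbD_\gamma$ over $\bV[G]$ below a condition which puts $q$ into the induced $M$-generic filter. So it is true in $\bV[G]$.

The two claims show that
\[ A = \{ x : \exists g \in P\ (x \leq^* g(0) \text{ and } x \in U_{f(g)}) \}, \]
which is an analytic set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthrm}]
If $A$ is compactly Borel in $\bV[G]$, then Lemma \ref{finallem} applies to both $A$ and its complement. By Souslin's theorem, $A$ is Borel.

For the implication from (1) to (2), it suffices by Lemma \ref{finallem} to see that $\omega_1$ remains inaccessible to reals in $\bV[G]$. Let $b$ be a real of $\bV[G]$. By parts (\ref{subitem}) and (\ref{readitem}) of Theorem \ref{jsthrm}, $b = f(g)$ for some Borel function $f$ coded in $\bV$ and some $g$ which is $\bbD_\gamma$-generic over $\bV$, with $\gamma$ countable. Let $a \in \bV$ be a real coding $\gamma$ and $f$. By part (\ref{downitem}), $\bL[a][g]$ is a c.c.c.\ generic extension of $\bL[a]$, and it contains $b$. So $\omega_1^{\bL[b]} \leq \omega_1^{\bL[a]} < \omega_1$.

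Statement (2) implies (3) because $\bbD_\kappa$ is c.c.c. Finally, if $\omega_1^{\bL[a]} = \omega_1$, then this equation persists in every extension which preserves $\omega_1$. So (3) implies (1) by Theorem \ref{lowerthrm}.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{specthrm} and \ref{septhrm}]
If every compactly analytic set is analytic, then $\omega_1$ is inaccessible to reals by Theorem \ref{lowerthrm}, and so it is an inaccessible cardinal in $\bL$. Conversely, the Levy collapse of an inaccessible cardinal to $\omega_1$ makes $\omega_1$ inaccessible to reals \cite{So}, and Theorem \ref{mainthrm} then applies. This proves Theorem \ref{specthrm}. For Theorem \ref{septhrm}, force with $\bbD_{\omega_2}$ over $\bL$ and apply Theorems \ref{mainthrm} and \ref{lowerthrm}.
\end{proof}

\section{Other Polish spaces}

The definitions of compactly analytic and compactly Borel sets make sense in any Polish space. In a $\sigma$-compact space they give just the analytic sets and the Borel sets. Our results apply to all other Polish spaces.

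\begin{thrm}\label{polishthrm}
Let $Y$ be a Polish space which is not $\sigma$-compact. Then every compactly analytic subset of $Y$ is analytic if and only if the same holds for $\Baire$. This remains true with ``Borel'' in place of ``analytic''.
\end{thrm}

\begin{proof}
By Hurewicz's theorem (Theorem 7.10 of \cite{Ke}), $Y$ contains a closed copy of $\Baire$. So a counterexample in $\Baire$ gives one in $Y$. For the other direction, let $\pi \colon \Baire \to Y$ be a continuous surjection. For $A \subseteq Y$ and compact $K \subseteq \Baire$,
\[ \pi^{-1}[A] \cap K = \pi^{-1}[A \cap \pi[K]] \cap K. \]
Hence $\pi^{-1}[A]$ is compactly analytic, or compactly Borel, whenever $A$ is. If $\pi^{-1}[A]$ is analytic, so is its image $A$. If it is Borel, then $A$ and $Y \setminus A$ are both analytic, so $A$ is Borel.
\end{proof}

\begin{remark}
In the model of \cite{LS} every compactly analytic set is $\bDelta^1_2$, being universally measurable. That model is an extension of $\bL[a]$ with the same $\omega_1$. Theorem \ref{lowerthrm} shows that in no extension of this kind can the bound be lowered to $\bSigma^1_1$.
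\end{remark}

\begin{remark}
Harrington and Shelah \cite{HS} proved that if Martin's Axiom for $\aleph_1$ many dense sets holds and $\omega_1$ is inaccessible to reals, then $\omega_1$ is weakly compact in $\bL$. By Theorem \ref{lowerthrm}, the same conclusion follows from this form of Martin's Axiom together with the statement that every compactly analytic $\bDelta^1_2$ set is analytic.
\end{remark}

\end{document}
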